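\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Convergence of piecewise smooth growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every monotone and equivariant growth model with a piecewise $C^2$ rule of finite range has a scaling limit. Either the hyperbolic limit solves a nonlinear Hamilton--Jacobi equation, or it is a translation. In the second case the parabolically scaled heights converge uniformly, in a moving frame, for all continuous initial data with a finite limit at infinity. In contrast with the work of Chatterjee and Souganidis, no comparison principle is assumed for the limiting equation. In general there is none, and the limit is nonlocal. Examples show that the result fails for $C^{1,1}$ rules and for general bounded Lipschitz data.
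\end{abstract}

\maketitle

\section{Introduction}

This paper is about deterministic growth models whose rule is monotone, equivariant under the addition of constants, and of finite range. We prove that every such model with a piecewise $C^2$ rule has a scaling limit. The hyperbolically scaled heights converge to the solution of $U_t=H(DU)$. If $H$ is linear, this limit is only a translation, and the surface changes shape on the parabolic time scale. Our main result, Theorem~\ref{main}, states that the parabolically scaled heights then converge uniformly, in the moving frame, for every continuous initial surface with a finite limit at infinity. The dimension and the neighborhood are arbitrary, and no symmetry or convexity is required.

Chatterjee \cite{C} proved that $C^2$ rules with the symmetries of the lattice lead to the deterministic KPZ equation. Chatterjee and Souganidis \cite{CS} used the method of Barles and Souganidis \cite{BS} to treat more general $C^2$ rules and several nonsmooth ones, among them the median and the midrange of the neighboring heights. Their general result \cite[Theorem 3.1]{CS} assumes a comparison principle for the limiting equation, as do recent extensions of \cite{BS} such as \cite{BC}. For nonsmooth rules this equation is typically discontinuous in the gradient. Building on work of Ishii \cite{I}, Morfe and Souganidis \cite{MS} proved comparison when the discontinuities are compatible with a polyhedral norm. This means that the equation has no jump at Hessians which are tangent to the set of singular gradients. Our contribution is to dispense with both comparison and compatibility.

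A nearest neighbor model in $\Z^2$ shows what is at stake. Let the new height at a site be
\begin{equation}\label{example}
\varphi(v)=\med\Big\{v_0,\ \bar v,\ \frac{\bar v+v_{e_2}}2\Big\},\qquad \bar v=\frac{v_{e_1}+v_{-e_1}}2,
\end{equation}
where $v_a$ is the old height at displacement $a$ and $\med$ is the median. The formal parabolic limit is
\[
U_t=\begin{cases}\frac12\max\{U_{x_1x_1},0\}&\text{if }U_{x_2}>0,\\[1mm]
\frac12\min\{U_{x_1x_1},0\}&\text{if }U_{x_2}<0.\end{cases}
\]
We will see that no equation consistent with this scheme has a comparison principle, and that the scaled heights diverge for some bounded Lipschitz data. They do converge for data with a limit at infinity, but the limit is nonlocal: two surfaces which agree on an arbitrarily large ball can differ by a fixed amount at its center after a fixed time.

The proof compares two subsequential limits directly. A translation parameter is used to make them flat, near a contact set, in the directions normal to the discontinuity. This device is familiar from the work of Barles and Busca \cite{BB} and from crystalline curvature flow; see Giga and Po\v z\'ar \cite{GP} and the references there, which also perturb faceted test functions by a resolvent, as we do. Along the flat directions the two approximations satisfy first-order inequalities with Hamiltonians $G(\cdot/\delta)$ and $G(\cdot/\delta')$, where the mesh sizes $\delta$ and $\delta'$ are unrelated. The main new ingredient is a maximum principle for such a pair. We obtain it from a quantitative doubling lemma for comparable $\delta$ and $\delta'$, whose error is summable over dyadic scales.

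The theorem is false if ``piecewise $C^2$'' is replaced by $C^{1,1}$, and \eqref{example} shows that the condition at infinity cannot be dropped. For the particular models of \cite{CS} that condition is not needed, and we add nothing to what is proved there about them. We do not obtain a rate, and we do not know whether there is a similar result for all semialgebraic rules, whose singular gradients may form curved sets.

Section~\ref{setup} introduces the models. Section~\ref{scheme} contains the general convergence theorem and its proof. The short Section~\ref{hyp} treats the hyperbolic scaling. In Section~\ref{par} we prove the main result and give the counterexamples.

\section{The general setup}\label{setup}

Let $A\subset\Z^d$ be finite. A \emph{rule} is a function $\varphi:\R^A\to\R$ such that
\[
\varphi(v)\le\varphi(w)\ \text{ if }v\le w,\qquad \varphi(v+k)=\varphi(v)+k\ \text{ for }k\in\R,\qquad\varphi(0)=0.
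\]
The last condition is a normalization. The first two imply that $|\varphi(v)-\varphi(w)|\le\max_a|v_a-w_a|$. Given $u_0:\R^d\to\R$ and a mesh size $\delta>0$, the heights are defined for $x\in\Z^d$ and $n\ge0$ by
\begin{equation}\label{growth}
u^\delta(x,0)=u_0(\delta x),\qquad u^\delta(x,n+1)=\varphi\big((u^\delta(x+a,n))_{a\in A}\big).
\end{equation}
Thus $u^\delta(x,n)=(S_\delta^nu_0)(\delta x)$, where
\[
S_\delta v(x)=\varphi\big((v(x+\delta a))_{a\in A}\big)\qquad(x\in\R^d).
\]
The operator $S_\delta$ makes sense for any finite $A\subset\R^d$. We allow this in Section~\ref{scheme} in order to accommodate moving frames.

Our regularity assumption is that there are finitely many polynomials $\varphi_1,\dots,\varphi_m$ of degree at most two such that
\begin{equation}\label{Q}
\min_{j}|\varphi(v)-\varphi_j(v)|=o(|v|^2)\quad\text{as }v\to0.
\end{equation}
This holds if $\varphi$ is piecewise $C^2$, in the sense that at each point near $0$ it agrees with one of finitely many $C^2$ functions. It therefore holds for every rule built from $C^2$ rules by finitely many maxima, minima, medians and averages. Discarding the $\varphi_j$ that do not vanish at $0$, we write $\varphi_j=\alpha_j+\beta_j$, with $\alpha_j$ linear and $\beta_j$ a quadratic form.

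For $p\in\R^d$ and a symmetric matrix $X$, let $\ell_p=(p\cdot a)_{a\in A}$ and $Q_X=(\frac12Xa\cdot a)_{a\in A}$. In the parabolic scaling, a quadratic polynomial with gradient $p$ and Hessian $X$ moves with speed
\[
F_\delta(X,p)=\delta^{-2}\varphi(\delta\ell_p+\delta^2Q_X),
\]
and
\begin{equation}\label{lip}
|F_\delta(X,p)-F_\delta(X',p')|\le C\big(|X-X'|+\delta^{-1}|p-p'|\big).
\end{equation}
We set
\[
\overline F(X,p)=\limsup_{\delta\to0,\,P\to p}F_\delta(X,P),\qquad
\underline F(X,p)=\liminf_{\delta\to0,\,P\to p}F_\delta(X,P).
\]

Throughout, $|X|$ is the operator norm, $\|\cdot\|$ is the supremum norm, $[t]$ is the integer part of $t$, and $C_0$ is the space of continuous functions on $\R^d$ that vanish at infinity. The first-order super- and subdifferentials are denoted by $D^+$ and $D^-$. Our reference for viscosity solutions is \cite{CIL}.

\section{The approximation scheme}\label{scheme}

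\subsection{The assumptions}
Fix a finite set $\cN\subset\R^d$. For $p\in\R^d$ let
\[
N_p=\spn\{\nu\in\cN:\nu\cdot p=0\},\qquad T_p=N_p^\perp,
\]
and let $\pi_p$ be the orthogonal projection onto $N_p$. We always have $p\in T_p$. If $p'$ is close to $p$, then $T_{p'}\supset T_p$, with equality if also $p'\in T_p$.

Let $\tau(s)=\med\{-1,s,1\}$. For a finite subset $\cM$ of a Euclidean space $E$, put
\[
d_\cM(q,q')=\sum_{\nu\in\cM}|\tau(\nu\cdot q)-\tau(\nu\cdot q')|.
\]
We call $G:E\to\R$ a \emph{profile} if $|G(q)-G(q')|\le Cd_\cM(q,q')$ for some $\cM$ and $C$. Profiles are bounded and Lipschitz. They will describe how $F_\delta$ passes through a discontinuity.

We assume that
\begin{equation}\label{C0}
|\varphi(\ell_p)|\le C|p|^2\quad\text{for all }p,
\end{equation}
that, for all $X$ and $p$,
\begin{equation}\label{C1}
F_\delta(X,P+\zeta)-F_\delta(X,P)\to0\quad\text{as }\delta\to0,\ P\to p,\ T_p\ni\zeta\to0,
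\end{equation}
and that, for all $p$ and all symmetric $W$ with $WN_p=\{0\}$, there is a profile $G_{W,p}$ on $N_p$ with
\begin{equation}\label{C2}
F_\delta(W,P)-G_{W,p}(\pi_pP/\delta)\to0\quad\text{as }\delta\to0,\ P\to p.
\end{equation}
By \eqref{lip}, the limit \eqref{C1} is uniform for bounded $X$.

Suppose that $\cN$ spans $\R^d$. Then $(\overline F,\underline F)$ is compatible in the sense of \cite{MS} with the norm dual to $\sum_{\nu\in\cN}|\nu\cdot p|$ precisely when all the $G_{W,p}$ are constant. Here they are arbitrary profiles. For \eqref{example}, with $\cN=\{e_2\}$, $p_2=0$ and $W=w\,e_1\otimes e_1$, one finds $G_{W,p}(q)=\med\{0,w/2,w/4+q/2\}$.

\subsection{The convergence theorem}

\begin{theorem}\label{general}
Assume \eqref{C0}, \eqref{C1} and \eqref{C2}, and let $u_0$ be continuous with a finite limit at infinity. Then, as $\delta\to0$, the functions $U^\delta(\cdot,t)=S_\delta^{[t/\delta^2]}u_0$ converge to a continuous function $U$, uniformly on $\R^d$ and for $t$ in bounded intervals. The limit satisfies, in the viscosity sense,
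\begin{equation}\label{relaxed}
\underline F(D^2U,DU)\le U_t\le\overline F(D^2U,DU),\qquad U(\cdot,0)=u_0.
\end{equation}
Two rules that satisfy the assumptions with the same $\cN$ and the same profiles have the same limit.
\end{theorem}

As in the theory of nonlinear semigroups \cite{BP}, we work with resolvents. Let $\cL_\delta=\delta^{-2}(S_\delta-I)$. Taylor's formula and \eqref{C0} give
\begin{equation}\label{gen}
\|\cL_\delta f\|\le C(\|D^2f\|+\|Df\|^2)\quad\text{for }f\in C_c^\infty(\R^d).
\end{equation}
For $\mu>0$ and $f\in C_0$, let $J_{\delta,\mu}f\in C_0$ be the solution of $u-\mu\cL_\delta u=f$. It is the fixed point of the strict contraction
\begin{equation}\label{fixed}
u\mapsto\frac{\delta^2f+\mu S_\delta u}{\delta^2+\mu}.
\end{equation}
Hence $J_{\delta,\mu}$ is monotone and nonexpansive, and it commutes with translations. In particular it does not increase Lipschitz constants. Since $f=J_{\delta,\mu}(f-\mu\cL_\delta f)$, we also have
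\begin{equation}\label{near}
\|J_{\delta,\mu}f-f\|\le\mu\|\cL_\delta f\|.
\end{equation}

The next result is proved in Subsection~\ref{res}.

\begin{proposition}\label{resolvent}
Assume \eqref{C0}, \eqref{C1} and \eqref{C2}. For all $\mu>0$ and $f\in C_0$, the functions $J_{\delta,\mu}f$ converge uniformly as $\delta\to0$. The limit depends on the rule only through $\cN$ and the profiles.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{general}]
Since $S_\delta$ is nonexpansive and commutes with constants, it suffices to prove convergence for $u_0=f\in C_c^\infty$. We use the following form of Kobayashi's inequality \cite{K}:
\begin{equation}\label{kob}
d_{k,n}:=\|J_{\delta,\mu}^kf-S_\delta^nf\|\le\|\cL_\delta f\|\sqrt{e_{k,n}},\qquad e_{k,n}=(k\mu-n\delta^2)^2+k\mu^2+n\delta^4.
\end{equation}
It is clear for $k=0$, and follows from \eqref{near} for $n=0$. With $\vartheta=\delta^2/(\delta^2+\mu)$, formula \eqref{fixed} and a direct computation give
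\[
d_{k,n}\le\vartheta d_{k-1,n}+(1-\vartheta)d_{k,n-1},\qquad e_{k,n}=\vartheta e_{k-1,n}+(1-\vartheta)e_{k,n-1}.
\]
So \eqref{kob} follows by induction from the concavity of the square root.

Fix $t>0$ and take $\mu=t/k$ and $n=[t/\delta^2]$. By \eqref{gen} and \eqref{kob},
\[
\limsup_{\delta\to0}\|J_{\delta,t/k}^kf-U^\delta(\cdot,t)\|\le Ctk^{-1/2}.
\]
For each $k$, Proposition~\ref{resolvent} and nonexpansiveness show that $J^k_{\delta,t/k}f$ converges. Hence so does $U^\delta(\cdot,t)$, to a limit determined by $\cN$ and the profiles. Since $\|S_\delta^{n+1}f-S_\delta^nf\|\le C\delta^2$, the convergence is uniform for bounded $t$ and the limit is continuous.

Finally, the half-relaxed limits of a monotone, stable and consistent scheme are a subsolution and a supersolution \cite{BS}. This part of the argument of \cite{BS} does not use comparison, and it gives \eqref{relaxed}.
\end{proof}

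\subsection{Convergence of the resolvents}\label{res}
We need the following maximum principle, whose proof occupies Subsection~\ref{first}. Its point is that there is no relation between $\delta_n$ and $\delta_n'$.

\begin{proposition}\label{mp}
Let $G$ be a profile on a Euclidean space $E\ne\{0\}$, let $O\subset E$ be bounded and open, let $c$ be Lipschitz, and let $\gamma>0$ and $\delta_n,\delta'_n\to0$. Suppose that $u_n,v_n\in C(\overline O)$ converge uniformly to Lipschitz functions $u,v$, and that, for all $y\in O$,
\[
G(q/\delta_n)\ge c(y)+\gamma\ \text{ if }q\in D^+u_n(y),\qquad
G(q/\delta_n')\le c(y)-\gamma\ \text{ if }q\in D^-v_n(y).
\]
Then $\max_{\overline O}(u-v)=\max_{\partial O}(u-v)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{resolvent}]
We may assume that $f\in C_c^\infty$. Let $L$ be its Lipschitz constant.

\smallskip
\emph{Step 1. Compactness and regularization.}
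Let $\chi\in C_c^\infty$ be nonnegative and equal to $\|f\|$ near $0$. For large $R$ we have $|f|\le\chi(\cdot/R)$. Monotonicity, \eqref{gen} and \eqref{near} then give $|J_{\delta,\mu}f|\le\chi(\cdot/R)+C\mu R^{-2}$. Since the functions $J_{\delta,\mu}f$ are $L$-Lipschitz, they form a precompact subset of $C_0$.

Suppose that $u_n=J_{\delta_n,\mu}f\to u$ and $v_n=J_{\delta_n',\mu}f\to v$, where $\delta_n,\delta'_n\to0$. It suffices to show that $u\le v$. Assume instead that $\max(u-v)=20\gamma>0$.

Replace $u_n$ and $u$ by their sup-convolutions, and $v_n$ and $v$ by their inf-convolutions, with kernel $\Lambda|\cdot|^2/2$. If the sup-convolution $u_n^\Lambda$ at $x$ is attained at $x'$, then $|x-x'|\le2L/\Lambda$ and $u_n^\Lambda(x)\le u_n(x')$. Monotonicity also gives $\cL_{\delta_n}u_n^\Lambda(x)\ge\cL_{\delta_n}u_n(x')$. So, for a large fixed $\Lambda$, the new functions satisfy
\begin{equation}\label{subsuper}
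u_n-\mu\cL_{\delta_n}u_n\le f+\gamma,\qquad v_n-\mu\cL_{\delta'_n}v_n\ge f-\gamma.
\end{equation}
They are still $L$-Lipschitz and converge in $C_0$, and $\max(u-v)\ge20\gamma$. In addition, $u+\Lambda|\cdot|^2/2$ and $-v+\Lambda|\cdot|^2/2$ are convex.

Choose $R>1$ such that $u(x+h)-v(x)\le\gamma$ for $|x|\ge R-1$ and $|h|\le1$, and choose $r\in(0,1)$ with $Lr\le\gamma$ and $Rr\le\gamma$. For $|h|,|\xi|<r$ set
\[
M(h,\xi)=\max_{|x|\le R}\{u(x+h)-v(x)-\xi\cdot x\}.
\]
Then $M\ge18\gamma$, and every maximizer satisfies
\begin{equation}\label{gap}
u(x+h)-v(x)\ge17\gamma,\qquad|x|<R-1.
\end{equation}
Moreover, $M$ is Lipschitz and $M(\cdot,\xi)+\Lambda|\cdot|^2/2$ is convex.

\smallskip
\emph{Step 2. Flattening.}
Let
\[
\omega(p,\xi)=\limsup_{\delta\to0,\,P\to p}\ \sup_{|X|\le\Lambda+1}\mu\,|F_\delta(X,P-\xi)-F_\delta(X,P)|.
\]
Call $(h,\xi)$ admissible if $p=D_hM(h,\xi)$ exists, $\xi\in T_p$ and $\omega(p,\xi)<\gamma$. The pair $(h,0)$ is admissible for almost every $h$. Choose an admissible pair $(h_0,\xi_0)$, with gradient $p_0$, for which $\dim T_{p_0}$ is largest. Write $T=T_{p_0}$, $N=N_{p_0}$ and $\pi=\pi_{p_0}$.

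For $\xi=\xi_0+\zeta$ with $\zeta\in T$, we have
\[
F_\delta(X,P-\xi)-F_\delta(X,P)=[F_\delta(X,P-\zeta-\xi_0)-F_\delta(X,P-\zeta)]+[F_\delta(X,P-\zeta)-F_\delta(X,P)].
\]
In view of \eqref{C1}, there are a neighborhood $\mathcal U$ of $p_0$ and a relatively open ball $\Xi\subset T$ centered at $\xi_0$ such that
\begin{equation}\label{open}
T_p\supset T\quad\text{and}\quad\omega(p,\xi)<\gamma\qquad\text{for }p\in\mathcal U,\ \xi\in\Xi.
\end{equation}
Subgradients of convex functions are stable under uniform convergence, and $M(\cdot,\xi_0)$ is differentiable at $h_0$. After shrinking $\Xi$, we can therefore find $\rho\in(0,\frac12)$ such that all subgradients of $M(\cdot,\xi)$ at $h$ lie in $\mathcal U$ whenever $\xi\in\Xi$ and $|h-h_0|<2\rho$.

If $p=D_hM(h,\xi)$ exists at such a pair, then the pair is admissible by \eqref{open}. Maximality gives $T_p=T$, and hence $p\in T$. Thus the Lipschitz function $M(\cdot,\xi)$ has its gradient in $T$ almost everywhere near $h_0$, and so
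\[
M(h_0+e,\xi)=M(h_0,\xi)\qquad\text{for }\xi\in\Xi,\ e\in N,\ |e|\le\rho.
\]

From now on we replace $u_n$ and $u$ by $u_n(\cdot+h_0)$ and $u(\cdot+h_0)$. This changes $\gamma$ to $2\gamma$ in the first inequality of \eqref{subsuper}. Writing $x=(z,y)\in T\times N$, we have shown that, for $\xi\in\Xi$,
\begin{equation}\label{flat}
u(z,y)-v(z,y')-\xi\cdot z\le M(h_0,\xi)\qquad\text{if }|y-y'|\le\rho\text{ and }|(z,y')|\le R.
\end{equation}

\smallskip
\emph{Step 3. A common Hessian along the contact set.}
Let $\mathcal D$ be the countable family of finite unions of closed balls of $N$ with rational radii and rational centers in some fixed basis. For $D\in\mathcal D$ put
\[
u_D(z)=\max_{y\in D}u(z,y),\qquad v_D(z)=\min_{y\in D}v(z,y).
\]
These functions are respectively semiconvex and semiconcave with constant $\Lambda$. Call $z\in T$ regular if all of them have second-order Taylor expansions at $z$, and any two of them that agree at $z$ have the same expansion. By the theorems of Alexandrov and Lebesgue, the latter applied to the coincidence sets, almost every $z$ is regular.

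We claim that, for some $\xi\in\Xi$, the maximum defining $M(h_0,\xi)$ is attained at a point $(z_0,y_0)$ with $z_0$ regular. This is trivial if $T=\{0\}$. Otherwise we argue as in Jensen's lemma. Let $Z$ be the set of the $T$-components of all maximizers as $\xi$ ranges over $\Xi$, and let $\Gamma(z)=\sup_{y\in N}(u-v)(z,y)$. Then $\Gamma+\Lambda|\cdot|^2$ is convex. If $z\in Z$ comes from $\xi$, then, by the choice of $R$, it maximizes $\Gamma(w)-\xi\cdot w$ over $|w|\le R$. Hence $D\Gamma(z)=\xi$. If also $z'\in Z$ comes from $\xi'$, then maximality at $z$ and semiconvexity at $z$ and $z'$ yield
\[
(\xi'-\xi)\cdot(w-z')\le\Lambda|w-z'|^2+\Lambda|z-z'|^2\qquad\text{for }|w-z'|\le1.
\]
It follows that $|\xi-\xi'|\le2\Lambda|z-z'|$ if $|z-z'|\le1$. So $D\Gamma$ is a locally Lipschitz map of $Z$ onto $\Xi$, and $Z$ is not a null set. This proves the claim.

Fix such $\xi$, $z_0$ and $y_0$. Let $u^0=u(z_0,y_0)$ and $v^0=v(z_0,y_0)$, and let
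\[
K=\{y\in N:u(z_0,y)=u^0,\ v(z_0,y)=v^0\}.
\]
By \eqref{gap} and the choice of $R$, the set $K$ is compact and $|(z_0,y)|<R-1$ on $K$. Choose $D\in\mathcal D$ which contains $K$ in its interior and is a union of balls of diameter at most $\rho$, each meeting $K$. Using \eqref{flat} with one of $y,y'$ in $K$, we find that
\[
u(z_0,\cdot)\le u^0\quad\text{and}\quad v(z_0,\cdot)\ge v^0\qquad\text{on }D.
\]

If $B$ is one of these balls, then $u_B(z_0)=u_D(z_0)=u^0$ and $v_B(z_0)=v_D(z_0)=v^0$. By \eqref{flat}, the function $u_B(z)-v_B(z)-\xi\cdot z$ has a local maximum at $z_0$. Since $z_0$ is regular, $p=Du_D(z_0)\in T$ and $W=D^2u_D(z_0)$ therefore satisfy
\[
Dv_D(z_0)=p-\xi,\qquad-\Lambda I\le W\le D^2v_D(z_0)\le\Lambda I.
\]

The semiconvex function $u$ is touched from above at $(z_0,y_0)$ by $u_D$, so $Du(z_0,y_0)=p$. Hence $p$ is a subgradient of $M(\cdot,\xi)$ at $h_0$. Thus $p\in\mathcal U\cap T$, which gives $T_p=T$ and $\omega(p,\xi)<\gamma$. We extend $W$ by zero on $N$ and let $G=G_{W,p}$ be the profile in \eqref{C2}.

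\smallskip
\emph{Step 4. Reduction to the normal variables.}
Fix $\theta\in(0,\frac12)$ with $4C\mu\theta\le\gamma$, where $C$ is the constant in \eqref{lip}, and let
\[
\phi(z)=p\cdot(z-z_0)+\tfrac12W(z-z_0)\cdot(z-z_0).
\]
By Step 3 there is $s>0$ such that, on $\Omega=\{|z-z_0|\le s\}\times D$,
\begin{equation}\label{touch}
u\le u^0+\phi(z)+\tfrac\theta2|z-z_0|^2,\qquad v\ge v^0+\phi(z)-\xi\cdot(z-z_0)-\tfrac\theta2|z-z_0|^2.
\end{equation}
For $y\in N$ define, with $z$ denoting the $T$-component of $x$,
\begin{align*}
\hat u_n(y)&=\max_{x\in\Omega}\{u_n(x)-u^0-\phi(z)-\theta|x-(z_0,y)|^2\},\\
\hat v_n(y)&=\min_{x\in\Omega}\{v_n(x)-v^0-\phi(z)+\xi\cdot(z-z_0)+\theta|x-(z_0,y)|^2\}.
\end{align*}
These converge uniformly to the locally Lipschitz functions $\hat u,\hat v$ defined in the same way from $u,v$. By \eqref{touch},
\begin{equation}\label{contact}
\hat u\le0\le\hat v,\qquad\{\hat u=\hat v\}=K,
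\end{equation}
and for $y\in K$ both extrema are attained only at $(z_0,y)$. By compactness, if $O$ is a small bounded open neighborhood of $K$ in $N$ and $n$ is large, then for all $y\in O$ the extremal points for $\hat u_n(y)$ and $\hat v_n(y)$ are as close to $(z_0,y)$ as we wish. In particular they stay a fixed distance from $\partial\Omega$.

Let $y\in O$ and $q\in D^+\hat u_n(y)$, and let $x$ be a maximizer for $\hat u_n(y)$. On $\Omega$, the function $u_n$ is touched from above at $x$ by a quadratic polynomial with Hessian $W+2\theta I$ and gradient
\[
P=D\phi(z)+2\theta(x-(z_0,y)),
\]
which is close to $p$. Keeping $x$ fixed and varying $y$ gives a smooth function that touches $\hat u_n$ from below at $y$. Hence $q=\pi P$. By monotonicity, \eqref{subsuper}, \eqref{lip} and \eqref{C2},
\[
u_n(x)-f(x)-2\gamma\le\mu F_{\delta_n}(W+2\theta I,P)\le\mu G(q/\delta_n)+\gamma,
\]
provided that $O$ is small and $n$ is large. We may also assume that $u_n(x)-f(x)$ is within $\gamma$ of $u^0-f(z_0,y)$. Thus
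\begin{equation}\label{one}
\mu G(q/\delta_n)\ge u^0-f(z_0,y)-4\gamma\qquad\text{for }q\in D^+\hat u_n(y).
\end{equation}

Similarly, if $q\in D^-\hat v_n(y)$, then $v_n$ is touched from below by a quadratic polynomial with Hessian $W-2\theta I$ and gradient $P'-\xi$, where $P'$ is close to $p$ and $\pi P'=q$. Since $\omega(p,\xi)<\gamma$, replacing $P'-\xi$ by $P'$ changes $\mu F_{\delta'_n}$ by at most $\gamma$. We obtain
\begin{equation}\label{two}
\mu G(q/\delta_n')\le v^0-f(z_0,y)+4\gamma\qquad\text{for }q\in D^-\hat v_n(y).
\end{equation}

Recall that $u^0-v^0\ge17\gamma$. If $N=\{0\}$, then \eqref{one} and \eqref{two} contradict each other. Otherwise Proposition~\ref{mp} applies to the profile $\mu G$, with $c(y)=\frac12(u^0+v^0)-f(z_0,y)$, and contradicts \eqref{contact}. Hence $u\le v$.

The argument is unchanged if $v_n$ comes from a second rule with the same $\cN$ and the same profiles, with $\omega$ defined by that rule. This proves the last assertion.
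\end{proof}

\subsection{A maximum principle across scales}\label{first}
Doubling the variables produces equal gradients $p=p'$ for two functions $u$ and $v$. We need instead that $p/\delta$ be close to $p'/\delta'$ in the distance $d_\cM$. To achieve this, we stretch the values of $u$ by the factor $\delta'/\delta$, but only near the few levels at which $u$ has an approximate plateau. If contact occurs at any other level, then the gradient is large compared with $\delta$, and the dimension can be reduced.

\begin{lemma}\label{doubling}
Let $\cM$ be a finite subset of a Euclidean space $E$ of dimension $k$. There are $m_k\ge1$, depending only on $k$, and $\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$, $0<\delta,\delta'\le\ep^{m_k}$ and $\frac12\le\delta'/\delta\le2$. Let $u,v:E\to\R$ be $\ep^{-1}$-Lipschitz, and suppose that $u-v$ attains its maximum $M$ and that
\[
\{u-v\ge M-\ep\}\subset\{|x|\le\ep^{-1}\}.
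\]
Then there are $x,x'\in E$, $p\in D^+u(x)$ and $p'\in D^-v(x')$ such that
\[
|x-x'|\le\ep,\qquad u(x)-v(x')\ge M-\ep,\qquad d_\cM(p/\delta,p'/\delta')\le\ep.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, with $m_0=1$ and $m_k=(10k+15)m_{k-1}$. The case $k=0$ is trivial. Let $k\ge1$. Exchanging $(u,v,\delta,\delta')$ with $(-v,-u,\delta',\delta)$ if necessary, we assume that $\lambda=\delta'/\delta\in[1,2]$. Throughout, $\ep$ is small in terms of $k$ and $\cM$, and
\[
\rho=\ep^3,\qquad\kappa=\ep^{5k+3},\qquad\Lambda=\ep^{-6},\qquad\ep_1=\ep^{10k+15}=\ep^9\kappa^2.
\]

\emph{Step 1. Stretching.}
Cover $\{|x|\le\ep^{-1}\}$ by at most $\ep^{-5k}$ closed balls $B_i$ of diameter $\rho$, and let $\Sigma$ be the set of the numbers $\max_{B_i}u$. Define
\[
\sigma(s)=s+(\lambda-1)\int_{-\infty}^s\min\big\{1,(2-\kappa^{-1}\dist(t,\Sigma))_+\big\}\,dt.
\]
Then $0\le\sigma(s)-s\le3\ep^3$ and $1\le\sigma'\le\lambda$. The derivative $\sigma'$ is $\kappa^{-1}$-Lipschitz and equals $\lambda$ within distance $\kappa$ of $\Sigma$. Let
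\[
\psi(h)=\frac{\kappa|h|^2}{4\rho^2}+\ep^{-5}(|h|-2\rho)_+^2,\qquad\Phi(x,x')=\sigma(u(x))-v(x')-\psi(x-x').
\]
The function $\psi$ is $C^{1,1}$ with $D^2\psi\le\Lambda I$, and $\sup\Phi\ge M$.

Suppose that $\Phi(x,x')\ge M-\ep^3$, and let $h=x-x'$. Then
\[
M-4\ep^3+\psi(h)\le u(x)-v(x')\le M+\ep^{-1}|h|.
\]
Since $\psi(h)\ge\ep^{-2}|h|$ for $|h|\ge4\rho$, this forces $|h|<4\rho$. Therefore $u(x)-v(x)\ge M-4\ep^3-4\ep^2$, and we conclude that
\begin{equation}\label{nearmax}
\Phi(x,x')\ge M-\ep^3\quad\Longrightarrow\quad|x-x'|\le\ep,\quad u(x)-v(x')\ge M-\ep,\quad|x|\le\ep^{-1}.
\end{equation}

In particular, $\Phi$ attains its maximum at some $(x_0,x_0')$. Put
\[
h_0=x_0-x_0',\qquad P=D\psi(h_0),\qquad s_0=u(x_0),\qquad\lambda_0=\sigma'(s_0).
\]
Then $P/\lambda_0\in D^+u(x_0)$ and $P\in D^-v(x_0')$, so that $|P|\le\ep^{-1}$.

Assume first that $|h_0|\le\rho$, and let $B_i$ contain $x_0$. For $x\in B_i$ we have $\psi(x-x_0')\le\kappa$. Maximality gives $\sigma(u(x))\le\sigma(s_0)+\kappa$, and so $u(x)\le s_0+\kappa$. Hence $\dist(s_0,\Sigma)\le\kappa$ and $\lambda_0=\lambda$. The lemma then holds at $(x_0,x_0')$, with $p/\delta=p'/\delta'$.

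\smallskip
\emph{Step 2. Reduction of the dimension.}
Assume now that $|h_0|>\rho$, so that $|P|\ge\kappa$. There is $c>0$, depending only on $\cM$, such that
\[
\cM'=\{\nu\in\cM:|\nu\cdot P|<c\kappa\}
\]
spans a proper subspace $N$ of $E$. Let $\tilde\sigma(s)=\sigma(s)-\min\{(s-s_0)^2,1\}$, and define for $y\in N$
\begin{align*}
\tilde u(y)&=\max_{\xi\in E}\{\tilde\sigma(u(x_0+y+\xi))-P\cdot\xi-2\Lambda|\xi|^2\},\\
\tilde v(y)&=\min_{\xi'\in E}\{v(x_0'+y+\xi')-P\cdot\xi'+2\Lambda|\xi'|^2\}.
\end{align*}
Both functions are $4\ep^{-1}$-Lipschitz, and
\[
\tilde u(0)-\tilde v(0)\ge\tilde M:=\Phi(x_0,x_0')+\psi(h_0).
\]

Given $y,y'\in N$, let $\xi$ and $\xi'$ be optimal for $\tilde u(y)$ and $\tilde v(y')$, and put $x=x_0+y+\xi$ and $x'=x_0'+y'+\xi'$. Since
\[
\psi(x-x')\le\psi(h_0)+P\cdot(y-y'+\xi-\xi')+\tfrac32\Lambda(|y-y'|^2+|\xi|^2+|\xi'|^2),
\]
we have
\begin{multline}\label{deficit}
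[\Phi(x_0,x_0')-\Phi(x,x')]+\min\{(u(x)-s_0)^2,1\}+\tfrac12\Lambda(|\xi|^2+|\xi'|^2)\\
\le\tilde M-\tilde u(y)+\tilde v(y')+\ep^{-1}|y-y'|+2\Lambda|y-y'|^2.
\end{multline}
The three terms on the left are nonnegative. Taking $y=y'$ shows that $\max(\tilde u-\tilde v)=\tilde M$.

If $|y-y'|\le\ep_1$ and $\tilde u(y)-\tilde v(y')\ge\tilde M-\ep_1$, then the right side of \eqref{deficit} is at most $2\ep^8\kappa^2$. In that case \eqref{nearmax} applies to $(x,x')$, and
\begin{equation}\label{small}
|u(x)-s_0|\le2\ep^4\kappa,\qquad\Lambda|\xi|\le2\ep\kappa,\qquad\Lambda|\xi'|\le2\ep\kappa.
\end{equation}
In particular $|y|\le3\ep^{-1}\le\ep_1^{-1}$.

The induction hypothesis therefore applies to $\tilde u$ and $\tilde v$ on $N$, with the set $\cM'$, the tolerance $\ep_1$, and the mesh sizes $\lambda_0\delta\le\delta'$. Only finitely many sets $\cM'$ can occur, so the threshold $\ep_0$ can be chosen uniformly. We obtain $y,y'$ as in the previous paragraph, together with $q\in D^+\tilde u(y)$ and $q'\in D^-\tilde v(y')$, such that
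\begin{equation}\label{ind}
d_{\cM'}\big(q/(\lambda_0\delta),\,q'/\delta'\big)\le\ep_1.
\end{equation}

\emph{Step 3. The gradients.}
The corresponding points $x,x'$ satisfy the first two conclusions of the lemma by \eqref{nearmax}. Let
\[
P_1=P+4\Lambda\xi,\qquad p'=P-4\Lambda\xi',\qquad\lambda_1=\tilde\sigma'(u(x)),\qquad p=P_1/\lambda_1.
\]
By \eqref{small}, both $P_1$ and $p'$ are within $8\ep\kappa$ of $P$, and $|\lambda_1-\lambda_0|\le C\ep^4$. Optimality of $\xi$ and $\xi'$ gives $P_1\in D^+(\tilde\sigma\circ u)(x)$ and $p'\in D^-v(x')$. Since $\tilde\sigma$ is $C^1$ with positive derivative near $u(x)$, we get $p\in D^+u(x)$. Keeping $x$ fixed and varying $y$ produces a smooth function that touches $\tilde u$ from below at $y$. It follows that $q$ is the projection of $P_1$ onto $N$. Likewise $q'$ is the projection of $p'$.

If $\nu\in\cM\setminus\cM'$, then $\nu\cdot P_1$ and $\nu\cdot p'$ have the same sign and modulus at least $c\kappa/2$. Since $\delta,\delta'\le\ep_1$, this gives $\tau(\nu\cdot p/\delta)=\tau(\nu\cdot p'/\delta')$. If $\nu\in\cM'$, then
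\[
\frac{\nu\cdot p}\delta=\frac{\lambda_0}{\lambda_1}\,\frac{\nu\cdot q}{\lambda_0\delta},\qquad\nu\cdot p'=\nu\cdot q'.
\]
Now $|\tau(ts)-\tau(s)|\le2|t-1|$ for $t\ge\frac12$ and all $s$. Together with \eqref{ind}, this yields
\[
d_\cM(p/\delta,p'/\delta')\le\ep_1+C\ep^4\le\ep.\qedhere
\]
\end{proof}

We now sum over dyadic scales. For a profile $G$ and a Lipschitz function $g$ on $E$, let $w_\delta[g]$ be the viscosity solution of
\[
w-G(Dw/\delta)=g\quad\text{in }E.
\]
Existence, uniqueness and comparison hold for this equation among functions of at most linear growth \cite[Theorem 5.1]{CIL}. Consequently $w_\delta[g]$ is nondecreasing in $g$, satisfies $\|w_\delta[g]-g\|\le\|G\|$, and has Lipschitz constant at most that of $g$.

\begin{lemma}\label{chain}
For every Lipschitz $g$ and every $\eta>0$,
\[
\limsup_{\delta,\delta'\to0}\ \sup_E\big(w_\delta[g-\eta|\cdot|]-w_{\delta'}[g]\big)\le0.
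\]
\end{lemma}

\begin{proof}
Let $k=\dim E$. Suppose first that $\frac12\le\delta'/\delta\le2$, and put
\[
\ep=\max\{\delta,\delta'\}^{1/m_k},\qquad u=w_\delta[g-\sqrt\ep\,|\cdot|],\qquad v=w_{\delta'}[g].
\]
We have $|u(x)-v(x)+\sqrt\ep\,|x||\le2\|G\|$, so Lemma~\ref{doubling} applies for small $\ep$. At the points it provides, the two equations give
\[
\max(u-v)-\ep\le u(x)-v(x')\le g(x)-g(x')+G(p/\delta)-G(p'/\delta')\le C\ep.
\]
Hence
\begin{equation}\label{step}
w_\delta[g-\sqrt\ep\,|\cdot|]\le w_{\delta'}[g]+C\ep.
\end{equation}
Both $C$ and the required smallness of $\ep$ depend only on $G$ and on a bound for the Lipschitz constant of $g$.

In general, join $\delta$ to $\delta'$ by a monotone finite sequence in which consecutive terms differ by a factor of exactly $2$, except for one step where the factor may be smaller. The corresponding numbers $\ep_i$ satisfy
\[
\sum_i\sqrt{\ep_i}\le C\max\{\delta,\delta'\}^{1/(2m_k)}.
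\]
At the $i$th step apply \eqref{step} with $g-\sum_{j>i}\sqrt{\ep_j}\,|\cdot|$ in place of $g$, and add the results. Once $\sum_i\sqrt{\ep_i}\le\eta$, we get $w_\delta[g-\eta|\cdot|]\le w_{\delta'}[g]+C\sum_i\ep_i$, and the last sum tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mp}]
If the conclusion fails, we may add a constant to $u_n$ and $u$ so that $\max_{\overline O}(u-v)=0$ and $u-v\le-2\kappa<0$ on $\partial O$. Let $\theta$ be a Lipschitz extension of $(u+v)/2$ to $E$, and extend $c$ likewise if necessary. For small $s>0$, choose $\eta>0$ with $\eta|y|\le s\gamma$ on $\overline O$. Using the profile $sG$, define
\[
w_n=w_{\delta_n}[\theta-sc-\eta|\cdot|],\qquad w_n'=w_{\delta_n'}[\theta-sc].
\]
On $\overline O$ both functions are within $Cs$ of $\theta$. Fix $s$ with $(C+\gamma)s\le\kappa$. We claim that
\begin{equation}\label{sandwich}
u_n\le w_n+o(1)\quad\text{and}\quad v_n\ge w_n'+s\gamma-o(1)\qquad\text{on }\overline O.
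\end{equation}

Both inequalities hold on $\partial O$ by the choice of $s$. If the maximum of $u_n-w_n$ is not attained on $\partial O$, then the usual doubling of variables, with $n$ fixed, gives a maximum point $y$ at which
\[
w_n(y)\ge\theta(y)-sc(y)-\eta|y|+s(c(y)+\gamma)\ge\theta(y)\ge u(y).
\]
Similarly, if the minimum of $v_n-w_n'$ is not attained on $\partial O$, then at some minimum point we have $w_n'\le\theta-s\gamma\le v-s\gamma$. This proves \eqref{sandwich}.

At a point where $u=v$, we deduce that $w_n-w_n'\ge s\gamma-o(1)$, contrary to Lemma~\ref{chain}.
\end{proof}

\section{Hyperbolic scaling}\label{hyp}

The choice of scaling is determined by the motion of planes with small slope.

\begin{lemma}\label{planes}
Assume \eqref{Q}. Then $H(p)=\lim_{t\downarrow0}t^{-1}\varphi(t\ell_p)$ exists and is Lipschitz, and
\[
|\varphi(\ell_p)-H(p)|\le C|p|^2\quad\text{for all }p\in\R^d.
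\]
\end{lemma}

\begin{proof}
Let $|p|=1$ and let $t$ be small. On $(0,t]$, the continuous function $s\mapsto s^{-1}\varphi(s\ell_p)$ takes values within $Ct$ of the finite set $\{\alpha_j(\ell_p)\}$. By connectedness its oscillation is at most $2mCt$. This gives the limit, and the estimate for small $p$. The remaining assertions follow because $\varphi$ is Lipschitz.
\end{proof}

For smooth $\phi$, the lemma gives $\delta^{-1}(S_\delta\phi-\phi)\to H(D\phi)$ locally uniformly. Since $U_t=H(DU)$ has a comparison principle, \cite{BS} yields the following statement, exactly as in \cite[Section 4]{CS}.

\begin{theorem}\label{hyperbolic}
Assume \eqref{Q}, and let $u_0$ be bounded and uniformly continuous. Then $S_\delta^{[t/\delta]}u_0$ converges locally uniformly to the viscosity solution of $U_t=H(DU)$ with $U(\cdot,0)=u_0$.
\end{theorem}

\section{Parabolic scaling}\label{par}

\subsection{Piecewise smooth rules}
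We turn to the case $H(p)=b\cdot p$, in which the limit in Theorem~\ref{hyperbolic} is just $u_0(x+tb)$. We pass to the moving frame by replacing each $a\in A$ with $a-b$. From now on, $S_\delta$, $\ell_p$, $Q_X$, $F_\delta$, $\overline F$ and $\underline F$ refer to the shifted set. The heights \eqref{growth} are then given by
\begin{equation}\label{frame}
u^\delta(x,n)=(S_\delta^nu_0)(\delta(x+nb)),
\end{equation}
and Lemma~\ref{planes} and equivariance give \eqref{C0}. Define $\nu_j\in\R^d$ by $\nu_j\cdot p=\alpha_j(\ell_p)$, and let $\cN=\{\nu_1,\dots,\nu_m\}$. The following lemma is proved at the end of this subsection.

\begin{lemma}\label{consistency}
Assume \eqref{Q} and \eqref{C0}. For every $p$ and every symmetric $X$, there is a profile $G$ on $N_p$ such that $F_\delta(X,P)-G(\pi_pP/\delta)\to0$ as $\delta\to0$ and $P\to p$.
\end{lemma}

The lemma contains \eqref{C2}. It also implies \eqref{C1}, because $\pi_p$ vanishes on $T_p$. Theorem~\ref{general} and \eqref{frame} now give our main result.

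\begin{theorem}\label{main}
Let $\varphi$ be a rule satisfying \eqref{Q}, for instance a piecewise $C^2$ rule, and suppose that $H(p)=b\cdot p$. Let $u_0$ be continuous with a finite limit at infinity. Then there is a continuous viscosity solution $U$ of \eqref{relaxed} such that the heights \eqref{growth} satisfy, for every $t_0>0$,
\[
\lim_{\delta\to0}\ \sup_{x\in\Z^d,\ 0\le n\le t_0/\delta^2}\big|u^\delta(x,n)-U(\delta(x+nb),\delta^2n)\big|=0.
\]
\end{theorem}

The proof below also describes the equation. If $p$ lies on none of the hyperplanes $\nu_j^\perp$ with $\nu_j\ne0$, then
\[
\overline F(X,p)=\underline F(X,p)=\alpha_j(Q_X)+\beta_j(\ell_p)
\]
for some $j$ depending on $(X,p)$. So the equation is piecewise of deterministic KPZ type. On the hyperplanes, the motion is determined by the profiles.

\begin{proof}[Proof of Lemma~\ref{consistency}]
Write $N=N_p$ and $\pi=\pi_p$. By \eqref{Q}, as $\delta\to0$ and $P\to p$,
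\[
\min_j\big|F_\delta(X,P)-\delta^{-1}\nu_j\cdot P-\alpha_j(Q_X)-\beta_j(\ell_p)\big|\to0.
\]
By \eqref{C0} and \eqref{lip}, $|F_\delta(X,P)|\le C(|X|+|P|^2)$. So eventually the minimum is attained only at indices with $\nu_j\cdot p=0$, and for these $\nu_j\in N$. Hence there are distinct affine functions $L_1,\dots,L_l$ on $N$, and a positive nondecreasing function $\ep(r)$ with $\ep(0+)=0$, such that, for small $r$,
\begin{equation}\label{select}
\min_i|F_\delta(X,P)-L_i(\pi P/\delta)|\le\ep(r)\qquad\text{if }0<\delta\le r\text{ and }|P-p|\le r.
\end{equation}

Call the components of $\{q\in N:L_i(q)\ne L_j(q)\text{ for all }i\ne j\}$ chambers. For a chamber $V$, let $V_\ep$ be the convex subset where $|L_i-L_j|>2\ep$ for all $i\ne j$. The set
\[
\{(\delta,P):0<\delta\le r,\ |P-p|\le r,\ \pi P/\delta\in V_{\ep(r)}\}
\]
is convex, and at each of its points exactly one index satisfies the bound in \eqref{select}. By continuity, this index is constant on the set. Looking at the points $(\delta,p+\delta q)$ for a fixed $q\in V$, we see that it is also independent of $r$ for small $r$. We denote it by $i(V)$ and set $G=L_{i(V)}$ on $V$. Then
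\[
G(q)=\lim_{\delta\to0}F_\delta(X,p+\delta q)
\]
on the union of the chambers. So $G$ is bounded and, by \eqref{lip}, extends to a Lipschitz function on $N$.

For small $\ep$, every point of $N$ is within $C\ep$ of some $V_\ep$. To see this, move along a fixed direction that is parallel to none of the hyperplanes $\{L_i=L_j\}$. Changing $P$ accordingly and using \eqref{lip}, we obtain
\[
|F_\delta(X,P)-G(\pi P/\delta)|\le C\ep(2r)\qquad\text{if }\delta\le r\text{ and }|P-p|\le r.
\]

It remains to show that $G$ is a profile. Let $\cM_0$ be the set of nonzero vectors $D(L_i-L_j)$. The closure of a chamber $V$ is the sum of a polytope and its recession cone $\mathcal C$, which is cut out by sign conditions on the forms $\nu\in\cM_0$. Let $\cM_V=\{\nu\in\cM_0:\nu\perp\mathcal C\}$. Then $\spn\mathcal C=\cM_V^\perp$, and the forms in $\cM_V$ are bounded on $V$. Since $G$ is affine and bounded on $V$, its gradient there is orthogonal to $\mathcal C$ and so lies in $\spn\cM_V$.

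Choose $K$ such that $|\nu\cdot q|<K$ for all chambers $V$, all $\nu\in\cM_V$ and all $q\in V$. For $q$ in a chamber and $e\in N$, we then have
\[
|DG(q)\cdot e|\le C\sum_{\nu\in\cM_0}|\nu\cdot e|\,\mathbf 1_{\{|\nu\cdot q|<K\}}.
\]
Integrating along segments with endpoints in chambers gives $|G(q)-G(q')|\le Cd_\cM(q,q')$ with $\cM=K^{-1}\cM_0$. By continuity this holds for all $q,q'$.
\end{proof}

\subsection{Nonlocality and the condition at infinity}
The rule \eqref{example} is piecewise linear and has $H=0$, so Theorem~\ref{main} applies to it. As before, we write $U^\delta(\cdot,t)=S_\delta^{[t/\delta^2]}u_0$.

\begin{proposition}\label{counter}
For the rule \eqref{example} the following hold.
\begin{enumerate}
\item[(i)] There are a bounded Lipschitz $u_0$ and $t>0$ such that $U^\delta(0,t)$ has no limit as $\delta\to0$.
\item[(ii)] For every $R>0$ there are continuous data $u_0^\pm$, constant outside a compact set, such that $\|u_0^\pm\|\le1$, $u_0^+=u_0^-$ on $\{|x|\le R\}$, and $U^+(0,\frac16)-U^-(0,\frac16)\ge\frac1{12}$.
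\end{enumerate}
\end{proposition}

A comparison principle for an equation consistent with the scheme would give convergence for all bounded uniformly continuous data \cite[Theorem 3.1]{CS}. By (i), there is no such principle.

\begin{proof}
For $g:\R\to\R$ let
\[
\Gamma g(s)=g(s)+\tfrac12\med\{-\delta^2,\ g(s+\delta)-g(s),\ \delta^2\}.
\]
This operator is monotone and odd, and $S_\delta(x_1^2+g(x_2))=x_1^2+\delta^2/2+\Gamma g(x_2)$. Subtracting a convex function $\chi(x_1)$ from the data lowers each entry of the median in \eqref{example} by at most $\frac12(\chi(x_1+\delta)+\chi(x_1-\delta))$. The fourth moment of a simple random walk after $n$ steps is at most $3n^2$. Therefore, with $t=n\delta^2$,
\begin{equation}\label{reduce}
\begin{aligned}
u_0\le x_1^2+g(x_2)\quad&\Longrightarrow\quad S_\delta^nu_0(0)\le t/2+\Gamma^ng(0),\\
u_0\ge x_1^2-x_1^4+g(x_2)\quad&\Longrightarrow\quad S_\delta^nu_0(0)\ge t/2+\Gamma^ng(0)-3t^2.
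\end{aligned}
\end{equation}

Suppose that $g\le c+\eta$ on $[0,R]$ and $g\le c$ on $[R,n\delta]$, where $\eta\ge0$. The value $\Gamma^ng(0)$ depends only on the restriction of $g$ to $[0,n\delta]$, and there $g$ lies below $\bar g(s)=c+(\eta+\delta R-\delta s)_+$. The increments of $\bar g$ over one step lie in $[-\delta^2,0]$. On such functions $\Gamma$ averages the values at $s$ and $s+\delta$, and it preserves this bound on the increments. So, if $B_n$ is binomial with parameters $n$ and $\frac12$,
\begin{equation}\label{front}
\Gamma^ng(0)\le\mathbb E\,\bar g(\delta B_n)\le c+(\eta-t/2)_++\delta R+\delta\sqrt t.
\end{equation}
Since $\Gamma$ is odd, there is a symmetric lower bound. In what follows, $f(x_1)=(x_1^2-x_1^4)_+$.

(i) Let $\eta=1/24$, $t=2\eta$, $R_1=2$ and $R_{k+1}=R_k^4$. Let $c_k=0$ for even $k$ and $c_k=\eta$ for odd $k$. Choose a Lipschitz $g:\R\to[0,\eta]$ equal to $c_k$ on $[R_k+1,R_{k+1}]$, and let $u_0=f(x_1)+g(x_2)$. For $\delta=R_k^{-2}$ and $n=[t/\delta^2]$, \eqref{front} and the symmetric bound give $\Gamma^ng(0)=c_k+o(1)$. By \eqref{reduce}, $U^\delta(0,t)\le\eta+o(1)$ for even $k$, while $U^\delta(0,t)\ge2\eta-12\eta^2-o(1)=\frac32\eta-o(1)$ for odd $k$.

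(ii) Let $\zeta:\R^2\to[0,1]$ be continuous, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$. Let $u_0^\pm=\zeta f\pm(1-\zeta)$. Then
\[
u_0^-\le x_1^2-\mathbf 1_{\{x_2\ge R+1\}},\qquad u_0^+\ge x_1^2-x_1^4+\tfrac34\mathbf 1_{\{x_2\ge R+1\}}.
\]
For $t\le1$, \eqref{reduce}, \eqref{front} and the symmetric bound yield $U^-(0,t)\le0$ and $U^+(0,t)\ge t-3t^2$. Take $t=1/6$.
\end{proof}

\subsection{The regularity of the rule}
We close by showing that \eqref{Q} cannot be replaced by a bound on the second derivatives.

\begin{proposition}
There are a $C^{1,1}$ rule in dimension one with $H=0$, a function $u_0\in C_c^\infty(\R)$ and $t>0$ such that $U^\delta(0,t)$ has no limit as $\delta\to0$.
\end{proposition}

\begin{proof}
Take $g\in C^{1,1}(\R)$ with $|g'|\le1$ and $g(s)=s^2\sin\log|s|$ near $0$. Then
\[
\varphi(v)=\frac{v_1+v_{-1}}2+g\Big(\frac{v_1-v_{-1}}2\Big)
\]
is a rule with $H=0$. Along $\delta=e^{\theta-2\pi k}$, $k\to\infty$, the functions $F_\delta$ converge locally uniformly to the continuous function
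\[
F^\theta(X,p)=\tfrac12X+p^2\sin(\theta+\log|p|).
\]
By \cite{BS}, along this sequence $U^\delta$ converges to the viscosity solution $U^\theta$ of $U_t=F^\theta(U_{xx},U_x)$.

Let $u_0\in C_c^\infty$ satisfy $u_0(x)=x$ near $0$. If $\psi\in C_c^\infty$ is uniformly within $\eta$ of $F^\theta(u_0'',u_0')$, then $u_0+t\psi\pm2\eta t$ are a supersolution and a subsolution for small $t$. Hence $U^\theta(0,t)=t\sin\theta+o(t)$. The limits for $\theta=0$ and $\theta=\pi/2$ therefore differ for small $t>0$.
\end{proof}

\end{document}
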